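# A sharp zero-free sector for h\*-polynomials and the size of Ehrhart roots

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the $h^*$-polynomial of a $d$-dimensional lattice polytope has no root in the sector $|\arg t|<2\pi/(d+1)$. The angle is optimal in every dimension. As a consequence, the roots of Ehrhart polynomials lie asymptotically in two discs of diameter $d^2/2\pi$, and their maximal modulus is $(1/2\pi+o(1))d^2$. These discs are half as large as the ones that arise from nonnegativity of the $h^*$-vector alone. The proof combines addition theorems in groups and in field extensions with the geometry of vector configurations on a logarithmic spiral.

## 1. Introduction

Let $Q\subset\mathbb R^d$ be a lattice polytope of dimension $d\ge1$. We write its Ehrhart polynomial and its $h^*$-polynomial as
$$i_Q(z)=\sum_{j=0}^d h_j\binom{z+d-j}{d},\qquad h^*_Q(t)=\sum_{j=0}^d h_jt^j .$$
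By Stanley's theorem [18], the $h_j$ are nonnegative integers.

Beck, De Loera, Develin, Pfeifle and Stanley [2] showed that the roots of $i_Q$ are bounded in terms of $d$, and Braun [4] obtained a quadratic bound. Braun and Develin [5] and Pfeifle [17] then found the exact region occupied by the roots of all polynomials with $h_j\ge0$. After division by $d^2$, this region tends to the union of two discs of diameter $1/\pi$ that touch the real axis at the origin.

The largest Ehrhart roots in the literature are only half that size. Bey, Henk and Wills [3] showed that the simplex
$$S_d=\operatorname{conv}\{\mathbf e_1,\dots,\mathbf e_d,-\mathbf e_1-\dots-\mathbf e_d\}$$
has a root of modulus $(1/2\pi+o(1))d^2$, and they suggested that it is extremal among polytopes with interior lattice points. This is known in low dimensions when all roots lie on the line $\operatorname{Re}z=-1/2$ [14]. Roots far from that line were found by Higashitani [9] and by Ohsugi and Shibata [16]. The factor of two between the examples and the bound is pointed out in [5], and [17] adds linear inequalities among the $h_j$ in order to shrink the region.

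We close this gap for all lattice polytopes. The reason behind it is an exact statement, valid in each dimension.

**Theorem 1.1.** *If $Q$ is a lattice polytope of dimension $d$, then every root $t$ of $h^*_Q$ satisfies*
$$|\arg t|\ \ge\ \frac{2\pi}{d+1}.$$

Equality holds for $S_d$, whose $h^*$-polynomial is $1+t+\dots+t^d$. Nonnegativity alone gives the angle $\pi/d$. Now put
$$\mathcal D=\Big\{w\in\mathbb C:\ \Big|w-\frac{\mathrm i}{4\pi}\Big|\le\frac1{4\pi}\ \text{ or }\ \Big|w+\frac{\mathrm i}{4\pi}\Big|\le\frac1{4\pi}\Big\}.$$

**Theorem 1.2.** *For every $\varepsilon>0$ and all sufficiently large $d$, every root $z$ of the Ehrhart polynomial of a $d$-dimensional lattice polytope satisfies $\operatorname{dist}(z/d^2,\mathcal D)<\varepsilon$. Each of the boundary points $(2\log M\pm2\pi\mathrm i)^{-1}$, $M=1,2,\dots$, of $\mathcal D$ is a limit of such rescaled roots. In particular, the supremum of the moduli of Ehrhart roots in dimension $d$ is*
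$$\Big(\frac1{2\pi}+o(1)\Big)d^2 .$$

Thus the suggestion of Bey, Henk and Wills holds asymptotically, with no assumption on interior points. We do not claim that rescaled roots fill $\mathcal D$, and we do not identify the polytope with the largest Ehrhart root for fixed $d$.

### 1.1. Sketch of the method

As in [4, 17], we view the value of a polynomial as a sum of vectors in the plane. The individual vectors need not lie in a half-plane. We therefore group them into small clusters whose sums do.

* For $|t|\le1$ we prove a linear trigonometric inequality for the $h_j$ (Section 2). It rests on Stapledon's description of the boundary of $Q$ and on the Kemperman–Scherk theorem, which he introduced into Ehrhart theory [20, 21].

* For $|t|>1$ the clusters depend on $Q$. We realize the $h^*$-vector by a filtered field extension and apply the linear Kneser theorem (Section 3). Related uses of growth in such filtrations are due to Stanley [19], to Hofscheier, Katthän and Nill [10] for spanning polytopes, and to Vemulapalli [22] for successive minima and scrollar invariants. Our treatment of intermediate fields uses Hamidoune's isoperimetric method [8], in the linear form of Bachoc, Serra and Zémor [1].

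* We would like to match the lower half of the exponents of $h^*_Q$ with the upper half. An intermediate field of odd index can prevent this. Proposition 3.3 shows that there are then two interlocking matchings, and Sections 4 and 5 build the clusters from them.

Theorem 1.2 is deduced in Section 6. The calculus estimates are proved in the Appendix.

## 2. Roots in the closed unit disc

Define $a_Q(t)$ by $(1-t)a_Q(t)=h^*_Q(t)-t^{d+1}h^*_Q(1/t)$, and fix a regular lattice triangulation of $\partial Q$ that uses all boundary lattice points. For a face $F$, possibly empty, let $|F|$ be its number of vertices and $h_F$ the $h$-polynomial of its link. Let $\operatorname{Box}(F)$ be the set of lattice points $\sum\alpha_v(v,1)$, summed over the vertices of $F$, with all $0<\alpha_v<1$. The *age* of such a point is $\sum\alpha_v$. We use two known results.

* ([20]; see [21, §2].) Each $h_F$ has degree $d-|F|$ and nonnegative, symmetric, unimodal coefficients. Moreover
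$$a_Q(t)=\sum_F\sum_{g\in\operatorname{Box}(F)}t^{\operatorname{age}(g)}h_F(t).$$
* (Kemperman–Scherk [12].) If $A,B$ are finite subsets of an abelian group and $A\cap(-B)=\{0\}$, then $|A+B|\ge|A|+|B|-1$.

**Proposition 2.1.** *For $0<\varphi<2\pi/(d+1)$ we have*
$$\sum_{j=0}^d h_j\sin\Big(\varphi\Big(\frac{d+1}2-j\Big)\Big)>0 .$$

*Proof.* The sum equals $\sin(\varphi/2)\,e^{-\mathrm i\varphi d/2}a_Q(e^{\mathrm i\varphi})$.

For a maximal simplex $\Delta$, the box points of its faces form a finite abelian group $G_\Delta$ under addition of the $\alpha_v$ modulo $1$. The age is subadditive, and $\operatorname{age}(g)+\operatorname{age}(-g)=|F|$ for $g\in\operatorname{Box}(F)$. For such $g$ put
$$o(g)=\tfrac12\big(\operatorname{age}(g)-\operatorname{age}(-g)\big),\qquad \nu(g)=\cos(\varphi\, o(g))\cdot\frac{e^{-\mathrm i\varphi(d-|F|)/2}\,h_F(e^{\mathrm i\varphi})}{h_F(1)} .$$
The face $F$ lies in exactly $h_F(1)$ maximal simplices, and $g\mapsto-g$ preserves $\operatorname{Box}(F)$. Hence
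$$e^{-\mathrm i\varphi d/2}a_Q(e^{\mathrm i\varphi})=\sum_\Delta\sum_{g\in G_\Delta}\nu(g).$$
The number $\nu(g)$ has two properties.

1. It is $\cos(\varphi\, o(g))$ times a number in $(0,1]$. Indeed, $h_F$ is a positive combination of centered strings of $n\le d+1$ consecutive monomials, and $\sin(n\varphi/2)>0$.
2. It is a weighted average of the numbers $\cos(\varphi(j-d/2))$ with $\operatorname{age}(g)\le j\le d-\operatorname{age}(-g)$.

Fix $\Delta$ and let $L=\{g\in G_\Delta:o(g)<0\}$. We have $\nu(-g)=\nu(g)$, and $\nu(g)>0$ whenever $o(g)=0$, in particular for $g=0$. So it suffices to show that $\sum_L\nu\ge0$. For $0<\phi<\pi/2$ let
$$A=\{g\in L:\nu(g)\le\cos\phi\},\qquad B=\{g\in L:\nu(g)<-\cos\phi\}.$$
If $g\in A$, property 2 gives $\operatorname{age}(g)\le d/2-\phi/\varphi$. If $g'\in B$, property 1 gives $o(g')<(\phi-\pi)/\varphi$. By subadditivity,
$$o(g+g')\le\operatorname{age}(g)+o(g')<\frac d2-\frac\pi\varphi<0 .$$
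Thus $A+B\subset L$. Since $L\cap(-L)=\emptyset$, the Kemperman–Scherk theorem applies to $A\cup\{0\}$ and $B\cup\{0\}$ and gives $|L|\ge|A|+|B|$. In other words, for every $s\in(0,1)$ at least as many elements of $L$ have $\nu>s$ as have $\nu<-s$. Integrating over $s$ finishes the proof. ∎

**Corollary 2.2.** *If $|t|\le1$ and $|\arg t|<2\pi/(d+1)$, then $h^*_Q(t)\ne0$.*

*Proof.* We may assume that $\varphi=\arg t>0$. The sines in Proposition 2.1 are positive for $j<(d+1)/2$ and negative for $j>(d+1)/2$. Multiplying the $j$-th term by $|t|^{j-(d+1)/2}$ therefore does not decrease the sum. The new sum is $-\operatorname{Im}\big(t^{-(d+1)/2}h^*_Q(t)\big)$. ∎

## 3. A filtered field extension

Let $N=\sum_jh_j$. For $k$-subspaces $X,Y$ of a field $K\supset k$, we write $|X|=\dim_kX$ and denote by $XY$ the span of all products.

### 3.1. The construction

**Proposition 3.1.** *There are a field extension $K/k$ of degree $N$ in characteristic $0$, a $k$-linear form $\Lambda$ on $K$, and subspaces $k=U_0\subset U_1\subset\cdots$ such that*
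$$|U_n|=h_0+\dots+h_n,\qquad U_nU_{n'}\subset U_{n+n'},\qquad\Lambda(1)\ne0,\qquad U_n^\perp\subset U_{d-n}\quad(0\le n\le d).$$
*Orthogonality refers to the nondegenerate form $(y,y')\mapsto\Lambda(yy')$.*

*Proof.* Let $f_1,\dots,f_d$ be Laurent polynomials in $y_1,\dots,y_d$, supported on $Q\cap\mathbb Z^d$, with independent indeterminate coefficients. Let $k$ be the field generated over $\mathbb C$ by these coefficients, and let $K=k[y_1^{\pm1},\dots,y_d^{\pm1}]/(f_1,\dots,f_d)$. This is a domain, because each equation can be solved for one of its coefficients. It has dimension $N$ by Kouchnirenko's theorem [15], so it is a field.

Let $U_n$ and $W_n\subset U_n$ be the images in $K$ of the Laurent polynomials supported on $nQ$ and on its interior, respectively. The Ehrhart ring and its ideal of interior monomials are Cohen–Macaulay of dimension $d+1$ [6, Theorem 6.3.5]. The $f_i$ have no common zero on the toric boundary and form a regular sequence on both modules. The two quotients are Cohen–Macaulay of dimension one, so their graded pieces embed in $K$. By Ehrhart reciprocity,
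$$|U_n|=\sum_{j\le n}h_j,\qquad|W_{d-n}|=\sum_{j>n}h_j .$$

Let $J=\det(y_i\,\partial f_j/\partial y_i)$ and $\Lambda(y)=\operatorname{Tr}_{K/k}(y/J)$. Khovanskii's Euler–Jacobi theorem [13] states that $\Lambda$ vanishes on $W_d$. Since $U_nW_{d-n}\subset W_d$, comparing dimensions gives $U_n^\perp=W_{d-n}$.

Finally, $\Lambda(J)=N\ne0$, and $J$ is a linear combination of products of $d$ elements of $U_1$. By polarization, some $f\in U_1$ has $\Lambda(f^d)\ne0$. Now replace $U_n$ by $f^{-n}U_n$ and $\Lambda$ by $y\mapsto\Lambda(f^dy)$. ∎

Fix a real number $\Theta>d+1$. List the numbers $j/\Theta$, each with multiplicity $h_j$, as
$$0=e_0\le e_1\le\dots\le e_{N-1}=T<1 .$$
For real $t\ge0$ put $V_t=U_{\lfloor t\Theta\rfloor}$, and let $V_{<t}=\bigcup_{s<t}V_s$. Then
$$|V_t|=\#\{j:e_j\le t\},\qquad V_sV_t\subset V_{s+t},\qquad V_{<t}^\perp\subset V_{<1-t}\quad(0<t<1).\tag{1}$$

We use the linear Kneser theorem of Hou, Leung and Xiang [11]. If $X,Y$ are nonzero subspaces and $H$ is the stabilizer of $XY$ in $K$, then $H$ is an intermediate field and
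$$|XY|\ge|HX|+|HY|-|H| .\tag{2}$$

**Lemma 3.2.** *We have*
$$e_j+e_{N-1-j}\ge T\qquad(0\le j<N),\tag{3}$$
$$e_j+e_{j'}<1+e_{j+j'-N}\qquad(j,j'<N\le j+j').\tag{4}$$

Inequality (3) is Stanley's [19]. Inequality (4) is a linear Kemperman–Scherk inequality; compare [7].

*Proof.* If (3) failed, the product of $V_{e_j}$ and $V_{e_{N-1-j}}$ would lie in the kernel of a nonzero linear form. This is impossible, since their dimensions add up to more than $N$.

For (4), let $t=e_{j+j'-N}$. We may assume $t<e_{j'}$. Put $X=V_t$, $W=V_{<e_{j'}}^\perp$ and $Y=k\oplus W$; the sum is direct because $\Lambda(1)\ne0$. Let $H$ be the stabilizer of $XY$. The form is nondegenerate on $H$, and $X\perp W$, so $|X\cap H|+|Y\cap H|\le|H|+1$. Since $HX\supset X+H$ and $HY\supset Y+H$, inequality (2) gives
$$|XY|\ge|X|+|Y|+|H|-|X\cap H|-|Y\cap H|\ge|X|+|W|\ge j+1 .$$
By (1), $XY\subset V_{<t+1-e_{j'}}$. Hence $e_j<t+1-e_{j'}$. ∎

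### 3.2. Additive indices

Call an index $r$ *additive* if $e_{j+r}\le e_j+e_r$ for all $0\le j<N-r$.

**Proposition 3.3.** *If $N\ge2$, one of the following holds.*

**(I)** *There is an additive index $r\ge N/2$ with $e_r\le1/2$.*

**(II)** *There is an index $0<r<N/2$ such that both $r$ and $N-r$ are additive, and the numbers $a=e_r$ and $b=e_{N-r}$ satisfy*
$$a\le\tfrac12<b,\qquad a+b<1,\qquad T<1-(b-a).$$

*Proof.* Every index $r$ with $e_r=T$ is additive. If $T\le1/2$, we get (I) with $r=N-1$. So assume $T>1/2$.

For $c<T$ put $\partial_cX=|XV_c|-|X|$. This function is submodular:
$$\partial_c(X+Y)+\partial_c(X\cap Y)\le\partial_cX+\partial_cY .$$
Call an intermediate field $H$ *$c$-admissible* if $HV_c\subset V_{<T}$. Let $\mu(c)$ be the minimum of $\partial_cH$ over these fields, which include $k$. If $1\in X$ and $XV_c\subset V_{<T}$, then the stabilizer $E$ of $XV_c$ is $c$-admissible, and (2) gives
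$$\partial_cX\ge|EX|-|X|+\partial_cE\ge\mu(c).\tag{5}$$
Taking $X=V_{e_j}$ whenever $e_j+e_r<T$, we see that *$r$ is additive if $\mu(e_r)\ge r$.*

Choose a field $H$ that attains $r:=\mu(1/2)$. Put $S=HV_{1/2}$ and $a=e_r$, so that $|S|=r+|H|$. Since $r\le|V_{1/2}|-1$, we have $a\le1/2$. Since $|V_a|>|S|-|H|$, we have $HV_a=S$.

*Step 1: $r$ is additive.* Suppose that $\mu(a)<r$, and let $H'$ be an inclusion-minimal field attaining $\mu(a)$. Every intermediate field $E\subset H$ has $\partial_aE\ge r$, because $|EV_a|>r$ and both numbers are multiples of $|E|$. Since $\partial_aH=r$, submodularity gives $\partial_aX\le\mu(a)$ for $X=H+H'$.

By (5), the stabilizer $E$ of $XV_a$ satisfies $EX=X$ and $\partial_aE=\mu(a)$. In particular $E\not\subset H$, so
$$2|H|\le|EH|\le|X|<|H|+|H'| .$$
Hence $|X|<2|H'|$. As $EH'\subset X$, this forces $E\subset H'$, and $E=H'$ by minimality. Then $X$ is an $H'$-space, so $X=H'$ and $H\subset H'$. But now $H'V_{1/2}=H'S=H'V_a$. So $H'$ is $\frac12$-admissible with $\partial_{1/2}H'<r$, a contradiction.

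If $r\ge N/2$, we have (I). From now on let $r<N/2$. By (1),
$$S^\perp\subset V_{1/2}^\perp\subset V_{1/2}\subset S,$$
and $1\in S\setminus S^\perp$. Therefore $N+|H|\le2|S|<N+2|H|$. All these numbers are multiples of $|H|$, so
$$|S|=N-r,\qquad|S^\perp|=r,\qquad N-2r=|H|,\qquad S=S^\perp\oplus H .$$
Here $r>0$ because $S\ne K$. Put $b=e_{N-r}$. Then $b>1/2$ because $|V_{1/2}|\le N-r$, and $a+b<1$ by (4).

*Step 2: $N-r$ is additive.* We may assume $b<T$. Suppose that $H'$ is $b$-admissible with $\partial_bH'<N-r$, and put $S'=H'V_b$. The divisibility argument of Step 1 shows that $H'\not\subset H$. Let $E=HH'$ and $X=H(S')^\perp$. Then $X$ is an $E$-space, and it lies in $S$ because $(S')^\perp\subset V_{1/2}^\perp$.

The $E$-space $X\cap X^\perp$ contains $X\cap S^\perp$, so its codimension in $X$ over $H$ is at most $1$. Since $[E:H]\ge2$, we get $X\subset X^\perp$. If $X\not\subset S^\perp$, then $S=X+S^\perp$ would be totally isotropic, contrary to $\Lambda(1)\ne0$. So $X\subset S^\perp$, and $ES\subset X^\perp\subset S'$.

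Thus $E$ is $\frac12$-admissible, and
$$r\le|S'|-|E|<r+|H|+|H'|-|E| .$$
This gives $|E|<|H|+|H'|$, so the two fields are nested and $E=H'\supset H$. The same inequalities now show that $|S'|-|H'|$, a multiple of $|H|$, equals $r$. Hence $|H'|$ divides $N-2r=|H|$, a contradiction.

*Step 3: $T<1-(b-a)$.* Take $0\ne w\in V_{<T}^\perp$. By (1), $w\in V_\delta$ for some $\delta<1-T$. Also $w\in S^\perp$, because $S\subset V_{<T}$.

We have $wS\not\subset S$, since otherwise $w^{-1}\in S$ and $\Lambda(1)=\Lambda(ww^{-1})=0$. As $HV_a=S$, it follows that $wV_a\not\subset S$, so $a+\delta>1/2$. Therefore
$$Y:=S^\perp+V_a+wV_a\subset V_{a+\delta}.$$
The proper $H$-subspace $S_1=S\cap w^{-1}S$ of $S$ contains $1$. So the map $S\to S/S^\perp\oplus S/S_1$ is onto, and its target has dimension at least $2|H|$. Since $V_a$ has codimension less than $|H|$ in $S$, its image has dimension greater than $|H|$. Hence
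$$|Y|\ge|S^\perp|+|V_a/(V_a\cap S^\perp)|+|V_a/(V_a\cap S_1)|>r+|H|=N-r .$$
Thus $b\le a+\delta$. ∎

## 4. Pairs of points on a spiral

Fix $x>0$ and put $u=x+2\pi\mathrm i$. From now on, angles are measured in full turns.

A *pair* $(s,t)$ with $s\le t<s+1$ has lower end $s$, upper end $t$ and *gap* $t-s$. Its vector $e^{us}+e^{ut}$ is nonzero and has angle
$$A(s,t)=t-\rho(t-s),\qquad\text{where}\quad\rho(v)=-\frac1{2\pi}\arg(1+e^{-uv})\in\big(-\tfrac14,\tfrac14\big).$$
For gaps at most $1/2$ we also write $A(s,t)=\frac{s+t}2+\epsilon(t-s)$, where $\epsilon(v)=v/2-\rho(v)$. Set
$$R=e^{x/2},\qquad\kappa=\frac{\sqrt x}{2\pi},\qquad\beta=\frac1{2\pi}\arctan\frac x{2\pi}.$$

**Lemma 4.1.** *The function $\epsilon$ increases strictly on $[0,\frac12]$, and $\rho(0)=\rho(\frac12)=0$. There is a point $v_0\in(0,\frac12)$ such that $\rho$ is increasing and concave on $[0,v_0]$ and decreasing on $[v_0,\frac12]$. Its maximum is*
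$$\rho_0=v_0-\tfrac14+\beta<\tfrac12v_0 .$$
*For $0\le g<\frac12$ we have $0\le-\rho(\frac12+g)\le g/(R-1)$.*

Put $\ell_0=\frac12-v_0$ and $\sigma=2\rho_0/v_0<1$. By concavity, $\rho(v)\ge\sigma v/2$ on $[0,v_0]$. Define
$$\eta(\ell)=\tfrac14+\beta-\rho(\tfrac12-\ell)\qquad(0\le\ell\le\tfrac12),$$
and let $\eta$ be constant for $\ell\ge\frac12$. By Lemma 4.1, $\eta$ decreases on $[0,\ell_0]$, is nondecreasing afterwards, and is convex on $[\ell_0,\frac12]$. For $y\ge0$,
$$\eta(\ell_0)=\ell_0,\qquad\eta(\ell+y)\le\eta(\ell)+\tfrac y2,\qquad\eta(\ell_0+2y)\le\ell_0+\sigma y.\tag{6}$$

**Lemma 4.2.** *If $x\ge2\log2$, then $\sigma\le2/3$. If $x\le2\log2$, the following hold.*

*(a) $\eta(\ell)\le\frac12(\ell+\kappa^2/\ell)$ for all $\ell>0$, and $\ell_0<\frac14-\beta$.*

*(b) $\rho(\frac12-\theta)\ge\rho_0\theta/\ell_0\ge0.56\,\theta$ for $0\le\theta\le\ell_0$.*

*(c) $\rho(y)\ge0.46\,y$ and $\eta(\ell_0+4y)\le\ell_0+1.46\,y$ for $0\le y\le\kappa/\sqrt3$.*

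*(d) If $\ell_0>1/6$, then $\sigma<0.72$ and $1/(R-1)<1.38$.*

Both lemmas are proved in the Appendix.

Let $\Pi_B$ be the set of nonzero vectors with an angle in $[B,B+\frac12)$. It is closed under addition and does not contain $0$.

**Lemma 4.3.** *Let $v_0<m<1$ and $0<z\le m-v_0$, and put $B=z+\frac14-\beta$.*

*(a) A pair with gap at most $m$ and upper end at least $m$ has angle at least $B$.*

*(b) Let finitely many pairs $(s_i,t_i)$ have gap at most $m$, with $t_i\ge m+z$ and $s_i\le z+\frac12$. Suppose that $\sum e^{ut_i}$ is nonzero and has an angle $A\ge\min t_i$ with $A-\rho(m)<B+\frac12$. Then the sum of the vectors of these pairs lies in $\Pi_B$.*

*Proof.* Part (a) holds because $B\le m-\rho_0$.

For (b), the function $\operatorname{Im}(e^{-2\pi\mathrm iB}e^{us})=e^{xs}\sin2\pi(s-B)$ increases on $[z,z+\frac12]$. So it does not increase when $s_i$ is replaced by $t_i-m$. After these replacements the sum is $(1+e^{-um})\sum e^{ut_i}$, whose angle $A-\rho(m)$ lies in the open interval $(B,B+\frac12)$. ∎

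**Lemma 4.4.** *Let $p_0\le p_1$ and $q_0-p_0\le\frac12$. If $p_0\le p\le q<q_0$ and $p+q\le p_1+q_0$, then*
$$A(p,q)<q_0-\tfrac14-\beta+\eta(\ell)$$
*for some $\ell$ between $\frac12-q_0+p_0$ and $\frac12-q_0+p_1$.*

*Proof.* Let $p'=\min(p,p_1)$. Passing from $(p,q)$ to $(p',q_0)$ increases the gap and does not decrease the midpoint. Hence $A(p,q)<A(p',q_0)$. Take $\ell=\frac12-q_0+p'$. ∎

## 5. Roots outside the unit disc

Every $t$ with $|t|>1$ and $0<\arg t<2\pi/(d+1)$ has the form $t=e^{u/\Theta}$ with $x>0$ and $\Theta>d+1$. Then
$$h^*_Q(t)=\Phi:=\sum_{j=0}^{N-1}e^{ue_j}.$$
By Corollary 2.2, Theorem 1.1 follows once we show that $\Phi\ne0$. We may assume $N\ge2$ and apply Proposition 3.3. In alternative (II) we put
$$m=\frac{a+b}2,\qquad\gamma=\frac{b-a}2,\qquad\theta=\frac12-m,\qquad g=b-\frac12 .$$
Thus $\theta,g>0$, $\gamma=\theta+g$ and $T<1-2\gamma$.

### 5.1. One matching

**Proposition 5.1.** *We have $\Phi\ne0$ in alternative (I). The same holds in alternative (II) if*
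$$\frac g{R-1}\le\min\big\{\gamma,\ (1-\sigma)(2\gamma+g)\big\}.\tag{7}$$

*Proof.* In (I), let $I=r$ and $\xi=0$. In (II), let $I=N-r$ and $\xi=g/(R-1)$. In both cases $I\ge N/2$ is additive and $\xi<(1-T)/2$. Put $c=e_I$.

The pairs $(e_{j-I},e_j)$ for $I\le j<N$ have gap at most $c$, lower end at most $\min(c,\frac12)$, and upper end at least $c$. Their angles lie between
$$B:=c-\max_{[0,c]}\rho$$
and $e_j+\xi$. Note also that $T\le2c$.

The remaining indices are $N-I\le j<I$. We match $j$ with $N-1-j$. The resulting pairs have gap at most $\frac12$, so by (3) their angles lie in $[T/2,c]$. An index matched with itself is counted with weight $\frac12$, here and below.

If $T+\xi<B+\frac12$, then all these angles lie in $(T+\xi-\frac12,\,T+\xi]$, and $\Phi\ne0$. So assume $B\le T+\xi-\frac12$. Then $B<T/2$ and $c<B+\frac12$, so the pairs formed from the remaining indices lie in $\Pi_B$.

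If $c\le v_0$, each pair $(e_{j-I},e_j)$ has angle at most $\frac32c+\epsilon(c)=B+c<B+\frac12$, and we are done.

Let $c>v_0$. Put $z=c-v_0$ and $\tau=c+z$, so that $B=z+\frac14-\beta$. We claim that
$$A(p,q)+\xi<B+\tfrac12\qquad\text{if }\ p\le q\le T,\quad q-p\le v_0,\quad p+q<1+\tau.\tag{8}$$
In (I) this holds because $A(p,q)<\frac{1+\tau}2+\epsilon(v_0)=B+\frac12$. In (II) we have $\tau=1+2g-v_0$ and $B+\frac12=1+g-\rho_0$. Using $\rho(v)\ge\sigma v/2$, we find
$$A(p,q)\le(1-\sigma)q+\sigma\,\frac{p+q}2<B+\frac12-(1-\sigma)(2\gamma+g),$$
and (7) gives the claim.

Let $n\ge I$ be the last index with $e_n\le\tau$. For $I\le j\le n$, the pair $(e_{j-I},e_j)$ lies in $\Pi_B$ by (8) with $p=q=e_j$.

For $j>n$, join the pairs with upper indices $j$ and $N+n-j$. Their upper ends lie in $(\tau,2c]$, so they differ by at most $v_0$. By (4), their sum is less than $1+\tau$. So (8) and Lemma 4.3(b), with $c$ in the role of $m$, put this cluster in $\Pi_B$. Hence $\Phi\in\Pi_B$. ∎

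If $x\ge2\log2$, then $R\ge2$ and $\sigma\le2/3$, so (7) holds. If $x<2\log2$, $\ell_0>1/6$ and $\theta\ge g$, then $\gamma\ge2g$, and (7) holds by Lemma 4.2(d). It remains to treat alternative (II) when
$$x<2\log2,\qquad\text{and}\qquad\ell_0\le\tfrac16\ \text{ or }\ \theta<g.\tag{9}$$

### 5.2. Two matchings

**Proposition 5.2.** *In alternative (II), condition (9) implies $\Phi\ne0$.*

*Proof.* Consider the pairs
$$P_j=(e_{j-r},\ e_j+\gamma)\quad(r\le j<N),\qquad P'_j=(e_{j-N+r}+\gamma,\ e_j)\quad(N-r\le j<N).$$
Each $e_j$ occurs once unshifted and once shifted by $\gamma$. So the vectors of these pairs add up to $(1+e^{u\gamma})\Phi$.

Since $r$ and $N-r$ are additive, all gaps lie in $[0,m]$. All upper ends lie in $[m,1-\gamma)$, and all lower ends are at most $b=m+\gamma$. The pairs $P'_j$ have lower end at most $m$ and upper end at least $b$.

If $m\le v_0$, every angle is at least $m-\rho(m)=\frac m2+\epsilon(m)$ and less than $\frac{1+m}2+\epsilon(m)$, and we are done.

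So let $m>v_0$, that is, $\theta<\ell_0$. We shall choose $0<z\le\ell_0-\theta=m-v_0$ and a threshold $\tau\ge a$ with $\tau+\gamma\le\frac12+z+\ell_0$. Put $B=z+\frac14-\beta$, and let $n\ge r$ be the last index with $e_n\le\tau$.

The pairs $P_j$ and $P'_j$ with $j\le n$ have upper end at most $\tau+\gamma$, which is less than $B+\frac12$ by Lemma 4.2(a). By Lemma 4.3(a), they lie in $\Pi_B$. It remains to group the pairs with $j>n$ into clusters that lie in $\Pi_B$.

*Case 1: $\gamma<\ell_0-\theta$ and $3\gamma^2<\kappa^2$.* Take $z=\ell_0-\theta$ and $\tau=m+z$. Then $b\le\tau\le z+\frac12$, so $n\ge N-r$.

For $j>n$ and $j'=N+n-j$, form the cluster $P_j,P'_j,P_{j'},P'_{j'}$. Let $p\le q$ be the numbers $e_j,e_{j'}$. The upper ends contribute $(e^{up}+e^{uq})(1+e^{u\gamma})$, a vector with angle $A(p,q)+\gamma-\rho(\gamma)$.

By (4), Lemma 4.4 applies with $p_0=\tau$, $p_1=\tau+2\gamma$ and $q_0=1-2\gamma$. By Lemma 4.3(b), it therefore suffices to show that
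$$\eta(\ell)\le\ell_0+g+\rho(\gamma)+\rho(m)\qquad\text{for }\ \ell_0+2g\le\ell\le\ell_0+4g+2\theta .$$
By (6) and Lemma 4.2(c), the left side is at most $\ell_0+1.46g+\theta$. By Lemma 4.2(b) and (c), the right side is at least $\ell_0+g+0.46\gamma+0.56\theta$. This proves the inequality.

*Case 2: all other parameters.* Take
$$z=\min(\gamma,\ \ell_0-\theta),\qquad\tau=\tfrac12+z-g .$$

For $j>n+r$ we leave $P_j$ alone. Its lower end $s$ lies in $(\tau,b]$, and its angle is less than
$$A(s,1-\gamma)=\tfrac34-\gamma-\beta+\eta\big(s+\gamma-\tfrac12\big).$$
So it lies in $\Pi_B$ provided that
$$\eta(\ell)\le z+\gamma\qquad\text{for }\ z+\theta\le\ell\le\gamma+g.\tag{10}$$

For $n<j\le\min(n+r,N-1)$ we join $P_j$ with $P'_{N+n-j}$. This uses each $P'_{j'}$ with $j'>n$ exactly once. The two lower ends are at most $\max(\tau,m)\le z+\frac12$. The two upper ends are at least $m+z$, and by (4) their sum is less than $1+\tau+\gamma$.

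Apply Lemma 4.4 with $p_0=m+z$, $p_1=\tau+2\gamma$ and $q_0=1-\gamma$. By Lemma 4.3(b), the cluster lies in $\Pi_B$ provided that
$$\eta(\ell)\le z+\gamma+\rho(m)\qquad\text{for }\ z+g\le\ell\le z+\theta+2\gamma.\tag{11}$$

We now verify (10) and (11). Suppose first that $\gamma<\ell_0-\theta$. Then $z=\gamma$ and $\kappa^2\le3\gamma^2$, so Lemma 4.2(a) gives $\eta\le2\gamma$ on $[\gamma,3\gamma]$. This proves (10). It also proves (11), because $\eta(3\gamma+\theta)\le2\gamma+\theta/2$ and $\rho(m)\ge\theta/2$.

Suppose next that $z=\ell_0-\theta$, so that $z+\gamma=\ell_0+g$. In the range of (10) we have $\ell\ge\ell_0$, and (6) gives
$$\eta(\ell)\le\tfrac12(\ell_0+\ell)\le\tfrac12(\ell_0+\theta)+g\le\ell_0+g .$$
In the range of (11), if $\ell\le\ell_0$, then two applications of Lemma 4.2(b) give
$$\eta(\ell)\le\eta(\ell_0-\theta)\le\ell_0+\rho_0\theta/\ell_0\le\ell_0+\rho(m).$$
If $\ell\ge\ell_0$, then $\eta(\ell)\le\eta(\ell_0+2\gamma)\le\ell_0+\sigma\gamma$. So we need $\sigma\gamma\le g+\rho(m)$.

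* If $\ell_0\le1/6$, then $\rho_0/\ell_0\ge\sigma$, and hence $\rho(m)\ge\sigma\theta$. This suffices, since $\sigma<1$.
* If $\ell_0>1/6$, then $\theta<g$ by (9), and $\sigma\gamma\le0.72(g+\theta)\le g+0.44\,\theta\le g+\rho(m)$.

In all cases $(1+e^{u\gamma})\Phi\in\Pi_B$, so $\Phi\ne0$. ∎

This completes the proof of Theorem 1.1.

## 6. Ehrhart polynomials

*Proof of Theorem 1.2.* Put $z=d^2w$. Uniformly for $0\le j\le d$ and for $w$ in a compact subset of $\mathbb C\setminus\{0\}$,
$$\binom{z+d-j}d\Big/\binom{z+d}d=\prod_{l=0}^{j-1}\frac{z-l}{z+d-l}=\exp\Big(-\frac j{(d+1)w}+O\Big(\frac1d\Big)\Big).\tag{12}$$

Take any sequence of polytopes with $d\to\infty$, and roots $z_d$ of their Ehrhart polynomials. By [4], the numbers $z_d/d^2$ are bounded. After passing to a subsequence, they converge to some $w$, and the probability measures $N^{-1}\sum_jh_j\,\delta_{j/(d+1)}$ converge weakly to a measure $\mathbf m$ on $[0,1]$. We must show that $w\in\mathcal D$, and we may assume $w\ne0$.

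The entire functions $N^{-1}h^*_Q(e^{s/(d+1)})$ converge locally uniformly to
$$F(s)=\int e^{sy}\,d\mathbf m(y).$$
By Theorem 1.1 they have no zeros in the strip $|\operatorname{Im}s|<2\pi$. Since $F(0)=1$, Hurwitz's theorem shows that $F$ has none there either. On the other hand, (12) gives $F(-1/w)=0$. Hence $|\operatorname{Im}(1/w)|\ge2\pi$, which means that $w\in\mathcal D$.

For the second assertion, Higashitani [9, Theorem 1.1] constructs, for all $d\ge2$ and $M\ge1$, a $d$-polytope with $h^*$-polynomial $1+Mt^{\lfloor(d+1)/2\rfloor}$. By (12), the functions $i_Q(d^2w)/\binom{d^2w+d}{d}$ converge locally uniformly on $\mathbb C\setminus\{0\}$ to $1+Me^{-1/(2w)}$. This limit vanishes at $w=(2\log M\pm2\pi\mathrm i)^{-1}$, and Hurwitz's theorem yields the required roots. The case $M=1$ gives modulus $1/2\pi$, which is the largest modulus in $\mathcal D$. ∎

**Remark 6.1.** Formula (12) also explains the comparison in the Introduction. Zero is a convex combination of the vectors $e^{-y/w}$, $0\le y\le1$, exactly when $|\operatorname{Im}(1/w)|\ge\pi$. So the rescaled roots of all polynomials with $h_j\ge0$ are confined to $2\mathcal D$, and they fill it in the limit.

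## Appendix

Write $\lambda=x/2\pi$ and $\chi=\arg u=2\pi(\frac14-\beta)$, and let
$$\omega(v)=e^{xv}(\lambda\sin2\pi v-\cos2\pi v)=\frac{e^{xv}\sin(2\pi v-\chi)}{\sin\chi}.$$
This function increases strictly on $[0,\frac12]$, from $-1$ to $R$.

*Proof of Lemma 4.1.* On $[0,\frac12]$ we have
$$2\pi\epsilon(v)=\arg\cosh\frac{uv}2=\arctan\Big(\tanh\frac{xv}2\,\tan\pi v\Big),\qquad\epsilon'(v)=\frac{\sinh xv+\lambda\sin2\pi v}{2(\cosh xv+\cos2\pi v)}.$$
So $\epsilon$ increases strictly, and $\rho'(v)>0$ if and only if $\omega(v)<1$. Define $v_0$ by $\omega(v_0)=1$. The relation $\omega(0)+\omega(v_0)=0$ says that $A(0,v_0)=\frac14-\beta$, which gives the formula for $\rho_0$.

Next, $8\pi\epsilon''(v)=\operatorname{Im}\big(u^2/\cosh^2(uv/2)\big)$ has the sign of $\frac14-\beta-\epsilon(v)$. So $\rho$ is concave on an interval containing $[0,v_0]$, and convex on the rest of $[0,\frac12]$.

Finally, $-2\pi\rho(\frac12+g)=\arg(1-qe^{-2\pi\mathrm ig})$ for some $0<q\le1/R$. This argument lies in $[0,\,2\pi gq/(1-q)]$. ∎

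*Proof of Lemma 4.2.* The inequality $\sigma\le\frac23$ is equivalent to $v_0\le3\chi/4\pi$. Evaluating $\omega$ at this point, we see that it is equivalent to
$$\tfrac32\chi\cot\chi\ge\log\big(2\cos\tfrac\chi2\big).$$
On $(0,\frac\pi2)$, the left side has derivative at most $-\chi$ and the right side has derivative at least $-\chi/2$. At $x=2\log2$, the left side exceeds $0.447$ and the right side is less than $0.445$. Since $\chi$ decreases with $x$, the first assertion follows.

Now let $x\le2\log2$. Then $\lambda<0.2207$, $\kappa<0.1874$ and $0.98\kappa^2\le\beta\le\kappa^2<0.0352$. The formula for $\epsilon$ gives
$$\epsilon(v)\le\pi\kappa^2v\tan\pi v.\tag{13}$$

*(a)* For $0<\ell\le\frac12$, inequality (13) yields
$$\eta(\ell)=\frac\ell2+\beta+\epsilon\Big(\frac12-\ell\Big)\le\frac\ell2+\frac{\kappa^2}{2\ell}.$$
For $\ell>\frac12$ the left side is constant and the right side increases. Taking $\ell=\kappa$ gives $\ell_0\le\kappa$. The number $\omega(0.32)$ increases with $x$ and is less than $0.98$ at $x=2\log2$. Hence $\ell_0<0.18<\frac14-\beta$.

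*A lower bound for $\ell_0$.* We claim that
$$\ell_0\ge\tfrac{15}{16}\kappa.\tag{14}$$
Put $\phi=\frac{15}{16}\sqrt x<1.104$ and
$$y=\frac x2-\lambda\phi=\frac{128}{225}\,\phi^2\Big(1-\frac\phi\pi\Big).$$
Then (14) is equivalent to $\cos\phi+\lambda\sin\phi\ge e^{-y}$. Taylor's formula gives
$$\frac{\cos\phi+\lambda\sin\phi-1+y}{\phi^2}\ge0.0688+0.0066\,\phi^2,\qquad\frac{e^{-y}-1+y}{\phi^2}\le\frac12\Big(\frac y\phi\Big)^2\Big(1-\frac y3+\frac{y^2}{12}\Big).$$
The ratio $y/\phi$ increases with $\phi$. At $\phi=0.9$, $1$ and $1.104$ it is less than $0.366$, $0.388$ and $0.4074$, respectively. The last factor is at most $1$, and it is at most $0.9$ for $\phi\ge0.9$. So the second quotient is less than $0.068$ for $\phi\le1$, and less than $0.075$ for $\phi\ge1$. In both ranges it is below the first quotient, which proves (14).

*(b)* The function $\theta\mapsto\rho(\frac12-\theta)$ vanishes at $0$, has derivative $1/(R-1)$ there, and is first convex and then concave. So it lies above its chord over $[0,\ell_0]$ as soon as $\rho_0(R-1)\le\ell_0$. By convexity of the exponential and by (14),
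$$R-1\le\frac x{2\log2}\le32.5\,\ell_0^2 .$$
Together with $\rho_0<\frac12(\frac12-\ell_0)$ and $\ell_0<0.18$, this gives $\rho_0(R-1)\le0.94\,\ell_0$. Moreover,
$$\frac{\rho_0}{\ell_0}=\frac{\frac14+\beta}{\ell_0}-1\ge\frac1{4\ell_0}+0.98\,\ell_0-1\ge0.56 .$$

*(c)* For $y\le\kappa/\sqrt3<0.1082$, inequality (13) gives $\epsilon(y)\le0.04\,y$. This is the first inequality.

The function $y\mapsto\eta(\ell_0+4y)$ is convex up to $y=v_0/4$ and constant afterwards. So it suffices to check the second inequality at $y=\min(\kappa/\sqrt3,\,v_0/4)$, which lies in $[0.42\kappa,\,0.578\kappa]$. By (a), it follows from
$$(\ell_0-1.08\,y)(\ell_0+4y)\ge\kappa^2 .$$
The left side increases with $\ell_0$ and is concave in $y$. For $\ell_0=\frac{15}{16}\kappa$, it exceeds $1.26\kappa^2$ and $1.01\kappa^2$ at the two ends of the interval.

*(d)* If $\ell_0>1/6$, then $v_0<1/3$, so $\sigma=2-(\frac12-2\beta)/v_0<0.72$. Also $\kappa\ge\ell_0$ gives $x>\pi^2/9$, and hence $R>1.73$. ∎
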